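\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\vt}{\vartheta}

\begin{document}

\title{Sharp Approximations of Growth Networks in All Regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a growth network, $f$ filaments draw on a common pool of $m$ monomers. Their stationary lengths are commonly approximated by independent geometric variables. We determine the total variation error of this approximation up to absolute constant factors, for every set of filaments and all values of $m$, $f$ and the dissociation constants. No scaling assumption is made. As $m\to\infty$, we also find the exact asymptotics of the error and all limit laws of the filaments for which the approximation fails. The two-sided estimate extends to every single-class closed product-form network with nondecreasing concave service rates, including multi-server networks. The proofs rest on concavity of equilibrium rates, which removes the need to separate Gaussian from condensed regimes.
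\end{abstract}

\keywords{Closed network, product-form solution, equivalence of ensembles, total variation, condensation}
\maketitle

\section{Introduction}

Cytoskeletal filaments that compete for a limited supply of monomers can be modeled by a closed queueing network~\cite{MLH17,JKMM}. The free monomers form an infinite-server queue, and each filament is a single-server queue. The stationary law has product form, but the fixed number of monomers couples all the filaments. It is therefore natural to ask when this coupling can be ignored, what error results, and what happens otherwise.

Jelenkovi\'c, Kondev, Mohapatra and Mom\v cilovi\'c~\cite{JKMM} studied networks with finitely many filament classes, whose dissociation constants have fixed ratios. Their main theorem gives geometric limits for the lengths when the number $f_1$ of bottleneck filaments is proportional to $m$. Two further theorems treat $f_1\ll m$ on either side of a critical number of monomers. These results give no rates, concern finitely many filaments at a time, and leave out the critical case.

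In the queueing literature, the approximation by independent queues with the correct total mean is Whitt's fixed-population-mean method~\cite{Whi84}. Malyshev and Yakovlev~\cite{MY96} proved limit theorems for networks with a limiting load profile. The work closest to ours is that of Fayolle and Lasgouttes~\cite{FL96}. They bound the error from above, for finitely many queues, in two situations: under a Lyapunov condition, and when a bounded number of equally loaded bottlenecks dominates all other fluctuations. Fricker and Tibi~\cite{FT17} extended the local limit method to finite capacities, and observed that it does not give a complete and unified treatment of the supercritical regimes. Recently, Cator and Ferrari~\cite{CF26} proved weak convergence for general log-concave weights, under a condition that excludes condensation. Sharp total variation asymptotics are known for identically distributed variables, by Diaconis and Freedman~\cite{DF88}, and for logarithmic combinatorial assemblies, by Arratia, Stark and Tavar\'e~\cite{AST95}. For dominant bottlenecks, see~\cite{MLH17,KBDM21} and the related results on the ideal Bose gas in~\cite{CD14,TKK15}.

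This paper gives matching upper and lower bounds for all parameter values and all sets of filaments. The approximating law, and the idea of conditioning independent variables on their sum, come from the works above. What is new is the two-sided uniform estimate and the description of all asymptotic regimes.

{\em Notation.} The letters $c$ and $C$ denote positive absolute constants that may change from line to line. We write $x\lesssim y$ for $x\le Cy$, and $x\asymp y$ for $x\lesssim y\lesssim x$. A subscript $K$ allows the constants to depend on $K$. Along a sequence, $x\sim y$ means $x/y\to1$ and $x\ll y$ means $x/y\to0$. Weak convergence is denoted by $\Rightarrow$, and $x\wedge y$ is the minimum. The total variation distance is $\sup_B|P(B)-P'(B)|$.

{\em Methodology and summary of the results.} Let $a_i$ be the mean of the geometric variable that approximates filament $i$, and put $\sigma^2=m+\sum a_i^2$ and $\tau=\sum a_i^2(1+a_i)$. For a set $A$ of nodes, let $\sigma_A^2$ be the total variance of the approximating variables, and let $w_A=\sigma_A\wedge\sigma_A^2$. Theorem~\ref{thm:main} shows that the total variation error $d_A$ of the joint approximation on $A$ satisfies
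\[
d_A\asymp \frac{w_A^2}{\sigma^2}+\frac{w_A\tau}{\sigma^4}.
\]
In the regime of the main theorem of~\cite{JKMM}, this reads $d_A\asymp|A|/m$. In every network, each single filament is within $C/f_1$ of a geometric law. Theorem~\ref{thm:limit} describes the filaments that are not approximately geometric, and Theorem~\ref{thm:exact} gives the exact asymptotics of $d_A$. Theorem~\ref{thm:concave} extends the two-sided estimate to concave service rates. Theorem~\ref{thm:opt} gives lower bounds against other independent approximations.

The two terms above come from the curvature and the slope of a likelihood ratio. We control both through a theorem of Shanthikumar and Yao~\cite{SY88}, by which the relevant ratios of consecutive probabilities are concave. Concavity bounds the slope and the curvature from above. It also prevents them from being small simultaneously, which yields the lower bound.

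{\em Organization.} Section~\ref{sec:model} defines the model, and Section~\ref{sec:prelim} presents the estimates for concave equilibrium rates. Section~\ref{sec:results} contains the results on growth networks, and Section~\ref{sec:ext} treats general service rates and optimality. The representation, the technical lemmas and the proofs of the theorems are in the three appendices.

\section{Model}\label{sec:model}

There are $m\ge1$ monomers and $f\ge1$ filaments. The dissociation constants $0<\kappa_1\le\dots\le\kappa_f$ are arbitrary, and $f_1$ of them are equal to $\kappa_1$. Let $L_0$ be the number of free monomers and $L_i$ the length of filament $i$. The stationary law is
\begin{equation}\label{eq:pi}
\Pr[L_0=l_0,\dots,L_f=l_f]\propto\frac1{l_0!}\prod_{i=1}^f\kappa_i^{-l_i},\qquad l_0+\dots+l_f=m .
\end{equation}
Let $z$ be the unique solution in $(0,\kappa_1)$ of the conservation equation
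\begin{equation}\label{eq:z}
z+\sum_{i=1}^f\frac{z}{\kappa_i-z}=m,
\end{equation}
and set $r_i:=z/\kappa_i$ and $a_i:=r_i/(1-r_i)$, so that $a_1\ge\dots\ge a_f$. Let $X_0,\dots,X_f$ be independent, where $X_0$ is Poisson with mean $z$, and $\Pr[X_i\ge l]=r_i^l$ for $i\ge1$. For $i\ge1$, the variable $X_i$ has mean $a_i$ and variance $a_i(1+a_i)$. Hence $S:=X_0+\dots+X_f$ has mean $m$. Define
\[
\sigma^2:=\Var S=m+\sum_{i=1}^fa_i^2,\qquad \tau:=\sum_{i=1}^fa_i^2(1+a_i),\qquad \delta:=\frac{\E L_0}{z}-1 .
\]
Note that $\tau\le a_1\sigma^2\le\sigma^3$. For a nonempty set $A\subseteq\{0,\dots,f\}$, let
\[
X_A:=\sum_{i\in A}X_i,\qquad \mu_A:=\E X_A,\qquad\sigma_A^2:=\Var X_A,\qquad w_A:=\sigma_A\wedge\sigma_A^2 .
\]
Finally, $d_A$ is the total variation distance between the laws of $(L_i)_{i\in A}$ and $(X_i)_{i\in A}$.

\section{Preliminary results on equilibrium rates}\label{sec:prelim}

Let $Z$ have a mass function $p$ that is positive on $\{0,1,\dots\}$ and zero elsewhere. Its {\em equilibrium rate} and the increments of that rate are
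\[
\vt(n):=\frac{p(n-1)}{p(n)},\qquad\Delta(n):=\vt(n+1)-\vt(n),\qquad n=0,1,\dots
\]
In particular, $\vt(0)=0$. We extend $\vt$ to $[0,\infty)$ by linear interpolation, and use subscripts when several variables are present. We call $Z$ {\em regular} if $\vt$ is nondecreasing and concave. Poisson and geometric variables are regular. A regular variable has a log-concave mass function, and therefore finite moments of all orders. The following published result is the concavity of throughput in closed networks.

\begin{lemma}[Shanthikumar and Yao~\cite{SY88}]\label{lem:SY}
A finite sum of independent regular variables is regular.
\end{lemma}

For polynomially bounded $F$, a shift of the summation index gives
\begin{equation}\label{eq:stein}
\E[(\vt(Z)-1)F(Z)]=\E[F(Z+1)-F(Z)].
\end{equation}
For $n\ge1$, the definition of $\vt$ gives
\begin{equation}\label{eq:second}
p(n-2)-2p(n-1)+p(n)=p(n)\big[(\vt(n)-1)^2-\vt(n)\Delta(n-1)\big].
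\end{equation}
The next lemma collects the estimates that we need. Part~(a) is standard for log-concave laws, apart from the inequality $\mu\le s^2$; see, e.g.,~\cite{BMM22}. Part~(e) is the source of the lower bounds.

\begin{lemma}\label{lem:reg}
Let $Z$ be regular, with mean $\mu$ and variance $s^2$. Put $w=s\wedge s^2$, $n_0=\lfloor\mu\rfloor$, $n_1=\lceil\mu\rceil$, $p^*=\max p$ and $Q(n)=(n-n_0)(n-n_0-1)$.
\begin{enumerate}
\item[(a)] We have $\mu\le s^2\le\mu+\mu^2$, $\E|Z-\mu|\asymp w$, $p^*\asymp(1+s)^{-1}$, and
\[
p(n)\lesssim(1+s)^{-1}e^{-c|n-\mu|/(1+s)}.
\]
\item[(b)] We have $0\le\vt(\mu)-1\lesssim1/w$. There is an absolute constant $c_0>0$ such that $c_0w<\mu$, and $\Delta(n)\lesssim w^{-2}$ whenever $n+1\ge\mu-c_0w$.
\item[(c)] If $K\ge1$ and $s\ge1/K$, then $p(n)\gtrsim_K(1+s)^{-1}$ for $n_0\le n\le\mu+K(1+s)$. If $s<1$, then $n_0=0$ and $p(j)\gtrsim w^j$ for $j=0,1,2$.
\item[(d)] For $j=0,1$,
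\[
\E\big[Q(Z)|Z-n_0|^j\big]\lesssim w^2(1+s)^j,\qquad \E\big[|\vt(Z)-1|\,Q(Z)|Z-n_0|^j\big]\lesssim w(1+s)^j .
\]
\item[(e)] We have $\vt(n_1)-1+s\Delta(n_1)\ge p^*$.
\end{enumerate}
\end{lemma}

\begin{proof} See Appendix~\ref{sec:tech}. \end{proof}

\section{Main results}\label{sec:results}

We first estimate the error of the geometric approximation. We then describe the filaments for which it fails, and finally compute the error asymptotically. Theorem numbers quoted from~\cite{JKMM} refer to its July 2020 arXiv version.

\subsection{Geometric approximation}

\begin{theorem}\label{thm:main}
For all $m$, $f$, $\kappa_1,\dots,\kappa_f$ and all nonempty $A\subseteq\{0,\dots,f\}$,
\begin{equation}\label{eq:main}
\delta\asymp\frac{\tau}{\sigma^4}\qquad\text{and}\qquad d_A\asymp w_A\left(\frac{w_A}{\sigma^2}+\frac{\tau}{\sigma^4}\right).
\end{equation}
\end{theorem}

\begin{proof} See Appendix~\ref{sec:pmain}. \end{proof}

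\begin{corollary}[Range of validity]\label{cor:range}
Along any sequence of networks and sets with $m\to\infty$, we have $d_A\to0$ if and only if $\sigma_A/\sigma\to0$.
\end{corollary}

\begin{proof}
Since $\tau\le\sigma^3$, we have $w_A^2/\sigma^2\lesssim d_A\lesssim w_A/\sigma$. Moreover, $\sigma\ge\sqrt m\to\infty$.
\end{proof}

\begin{corollary}[Single filaments]\label{cor:single}
In every network,
\[
\max_{1\le i\le f}d_{\{i\}}\asymp\frac{a_1^2}{m+\sum_ia_i^2}\le\frac1{f_1}.
\]
\end{corollary}

\begin{proof}
Use $w_{\{i\}}\asymp a_i$ and $\tau\le a_1\sigma^2$ in~\eqref{eq:main}.
\end{proof}

\begin{corollary}[Linear regime]\label{cor:linear}
Suppose that $m/K\le f_1\le f\le Km$, $\kappa_1\le Km$ and $\kappa_f\le K\kappa_1$. Then $d_A\asymp_K|A|/m$ for every nonempty set $A$ of filaments.
\end{corollary}

\begin{proof}
By~\eqref{eq:z}, $f_1a_1\le m\le a_1(\kappa_1+f)$, so $a_1\asymp_K1$. Since $r_i\ge r_1/K$, it follows that $a_i\asymp_K1$ for all $i$. Thus $\sigma^2\asymp_K\tau\asymp_Km$ and $w_A\asymp_K|A|^{1/2}$.
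\end{proof}

\begin{remark}[The regimes of~\cite{JKMM}]
The hypotheses of~\cite[Theorem~1]{JKMM} imply those of Corollary~\ref{cor:linear}. Their parameter $\psi$ is $1-\lim f_1a_1/m$, and their equation for $\psi$ is the limit of~\eqref{eq:z} divided by $m$. With the parameter $z$, the approximation thus holds jointly for any $o(m)$ filaments, and fails for any positive fraction of them. In their Theorem~2, $a_1$ is bounded, so the error for each filament is $O(1/m)$. In their Theorem~3, $a_1\asymp m/f_1$, and the error for a bottleneck is of exact order $1/f_1$. The bound $C/f_1$ also holds in the critical case. As for the pool, Appendix~\ref{sec:rep} shows that $\Var L_0\le\E L_0=z(1+\delta)$. Hence $(L_0-z)/m\to0$ in probability in every regime.
\end{remark}

\subsection{Large filaments}

By Corollary~\ref{cor:range}, the approximation fails for filament $i$ precisely when $a_i$ is comparable to $\sigma$. Put $a_i=0$ for $i>f$, and consider a sequence of networks such that
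\begin{equation}\label{eq:alpha}
m\to\infty\qquad\text{and}\qquad a_i/\sigma\to\alpha_i\quad\text{for each }i\ge1 .
\end{equation}
Every sequence with $m\to\infty$ has such a subsequence. Necessarily $\alpha_1\ge\alpha_2\ge\dots\ge0$ and $\sum\alpha_i^2\le1$. Let $N$ be standard normal and let $E_1,E_2,\dots$ be exponential with mean one, all independent. Define
\[
W(\alpha):=\beta N+\sum_{i\ge1}\alpha_i(E_i-1),\qquad \beta:=\Big(1-\sum_{i\ge1}\alpha_i^2\Big)^{1/2}.
\]
This variable has a density $g$, which is positive and smooth near $0$ (Lemma~\ref{lem:clt}).

\begin{theorem}\label{thm:limit}
Assume~\eqref{eq:alpha}.
\begin{enumerate}
\item[(i)] If $\alpha_1<1$, then
\[
\sup_{l_1,\dots,l_f\ge0}\left|\Pr[L_1\ge l_1,\dots,L_f\ge l_f]-\frac{g(-(l_1+\dots+l_f)/\sigma)}{g(0)}\prod_{i=1}^fr_i^{l_i}\right|\to0,
\]
where the supremum is over integers. In particular, if $\alpha_i>0$, then $\Pr[L_i\ge\sigma x]\to e^{-x/\alpha_i}g(-x)/g(0)$ for $x\ge0$.
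\item[(ii)] If $\alpha_1=1$, put $B=\{0,2,\dots,f\}$. The total variation distance between $(L_0,\dots,L_f)$ and $(X_0,m-X_B,X_2,\dots,X_f)$ is of exact order $w_B/\sigma$, which tends to $0$. If, in addition, $\sigma_B\to\infty$ and $a_{i+1}/\sigma_B\to\alpha_i'$ for each $i\geq1$, then $(L_1-a_1)/\sigma_B\Rightarrow-W(\alpha')$.
\end{enumerate}
\end{theorem}

\begin{proof} See Appendix~\ref{sec:plimit}. \end{proof}

\begin{remark}[Special cases]
Suppose that $\alpha_1=\dots=\alpha_k=k^{-1/2}$ with $k\ge2$. The limiting tail in~(i) is then $(1-x/\sqrt k)^{k-1}$ for $0\le x\le\sqrt k$, which is the law found in~\cite{MLH17}. The critical window with finitely many bottlenecks corresponds to $0<\beta<1$. In~(ii), the variable $W(\alpha')$ is of the type found by Chatterjee and Diaconis~\cite{CD14} for the Bose condensate. Part~(i) also allows infinitely many distinct large filaments to coexist with a Gaussian component.
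\end{remark}

\begin{remark}[Every limit occurs]
Any positive $a_i$ with $\sum a_i<m$ arise from the constants $\kappa_i=z(1+1/a_i)$, where $z=m-\sum a_i$. Given $\alpha\ne0$, use the indices $i\le m^{1/4}$ with $\alpha_i>0$. Take $a_i=\alpha_i\sqrt m/\beta$ if $\beta>0$, and $a_i=\alpha_im^{2/3}$ if $\beta=0$. Then~\eqref{eq:alpha} holds.
\end{remark}

\subsection{Exact asymptotics of the error}

The set $A$ may vary with $m$. By Lemma~\ref{lem:clt}, every sequence with $m\to\infty$ has a subsequence covered by one of the following three cases.

\begin{theorem}\label{thm:exact}
Assume~\eqref{eq:alpha}, and put $U=X_A-\mu_A$.
\begin{enumerate}
\item[(i)] If $\sigma_A\ll\sigma$ and $\alpha_1=0$, then
\[
d_A\sim\frac1{4\sigma^2}\,\E\left|U^2-\sigma_A^2-\Big(1+\frac{2\tau}{\sigma^2}\Big)U\right| .
\]
\item[(ii)] If $\sigma_A\ll\sigma$ and $\alpha_1>0$, then $g'(0)<0$ and
\[
d_A\sim\frac{|g'(0)|}{2\sigma g(0)}\,\E|U| .
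\]
\item[(iii)] Suppose that $U/\sigma\Rightarrow V$, where $V$ is not constant, and that $(S-m-U)/\sigma\Rightarrow V'$. Let $\tilde g$ be the density of $V'$, or $\tilde g=0$ if $V'=0$. Then
\[
d_A\to\E\big(1-\tilde g(-V)/g(0)\big)^+.
\]
\end{enumerate}
\end{theorem}

\begin{proof} See Appendix~\ref{sec:pexact}. \end{proof}

\begin{remark}[Constants]
In the regime of Corollary~\ref{cor:linear}, with $1\ll|A|\ll m$, part~(i) gives $d_A\sim\frac14\E|N^2-1|\,\sigma_A^2/\sigma^2$. This is the constant of Diaconis and Freedman~\cite{DF88}. The mean absolute deviation in part~(ii) is the analogue of the leading term in~\cite{AST95}.
\end{remark}

\section{Extensions and discussion}\label{sec:ext}

Consider now a closed network with $m\ge1$ customers, nodes $0,\dots,f$, and stationary law
\begin{equation}\label{eq:GN}
\Pr[L_0=l_0,\dots,L_f=l_f]\propto\prod_{i=0}^f\prod_{k=1}^{l_i}\frac1{\gamma_i(k)},\qquad l_0+\dots+l_f=m .
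\end{equation}
Here $\gamma_i(k)$ is the service rate of node $i$ with $k$ customers, divided by its visit ratio. We assume that $\gamma_i(0)=0<\gamma_i(1)$ and that $\gamma_i$ is nondecreasing and concave. This covers any number of servers at each node, as well as disassembly rates that grow affinely with filament length. The model~\eqref{eq:pi} is the case $\gamma_0(k)=k$ and $\gamma_i(k)=\kappa_i(k\wedge1)$.

For $0<z<\min_i\gamma_i(\infty)$, let the $X_i$ be independent with equilibrium rates $\gamma_i/z$. The mean of $S=\sum X_i$ increases continuously from $0$ to $\infty$ on this range, so there is a unique $z$ with $\E S=m$. With this $z$, define $\sigma^2=\Var S$, and define $\sigma_A$, $w_A$ and $d_A$ as before. The throughput $\E\gamma_i(L_i)$ does not depend on $i$, and we set $\delta:=\E\gamma_i(L_i)/z-1$. This is the relative error of the fixed-population-mean estimate of the throughput. Its nonnegativity is classical; see~\cite{Whi84}.

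\begin{theorem}\label{thm:concave}
In every network~\eqref{eq:GN} with nondecreasing concave rates, $0\le\delta\lesssim1/\sigma$, and for every nonempty $A$,
\[
d_A\asymp w_A\left(\frac{w_A}{\sigma^2}+\delta\right).
\]
In particular, Corollary~\ref{cor:range} holds for these networks.
\end{theorem}

\begin{proof} See Appendix~\ref{sec:pconcave}. \end{proof}

Concavity cannot be dropped. Take two nodes with $\gamma_i(k)=1$ for $1\le k\le m$ and $\gamma_i(k)=K$ for $k>m$. As $K\to\infty$, the law of $X_0$ tends to the uniform law on $\{0,\dots,m\}$, which is the exact law of $L_0$. Thus $d_{\{0\}}\to0$, although $\sigma_{\{0\}}^2=\sigma^2/2$.

The next result shows that, in the absence of dominant bottlenecks, the term $w_A^2/\sigma^2$ is not an artifact of the choice of $z$.

\begin{theorem}\label{thm:opt}
There is an absolute constant $\epsilon>0$ with the following property. Suppose that, in the setting of Theorem~\ref{thm:concave}, $\sigma_A\le\epsilon\sigma$ and $\delta\le\epsilon/\sigma$. Then the law of $(L_i)_{i\in A}$ is at total variation distance
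\begin{enumerate}
\item[(i)] at least $cw_A^2/\sigma^2$ from the law of $(X_i)_{i\in A}$ defined with any other value of $z$;
\item[(ii)] at least $cw_{A_1}w_{A_2}/\sigma^2$ from every law under which the blocks $A_1$ and $A_2$ are independent, for each partition of $A$ into two nonempty blocks.
\end{enumerate}
\end{theorem}

\begin{proof} See Appendix~\ref{sec:popt}. \end{proof}

In a growth network, $\delta\lesssim a_1/\sigma^2$, so the condition on $\delta$ holds when $a_1/\sigma$ is small. Consider the regime of Corollary~\ref{cor:linear}, with $m$ large and $|A|\ge2$. Split $A$ into halves, after passing to a subset if $\sigma_A>\epsilon\sigma$. Part~(ii) then shows that no law with independent coordinates improves on the order $|A|/m$. Hence $|A|\ll m$ is the exact range of asymptotic independence in that regime.

We have not computed the absolute constants in~\eqref{eq:main}, and Theorem~\ref{thm:limit}(i) comes without a rate. When $\delta$ is of order $1/\sigma$, we determine the error for the parameter~\eqref{eq:z} but not for the best possible parameter. Networks with several monomer types are not treated.

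\appendix

\section{Probabilistic representation}\label{sec:rep}

By~\eqref{eq:GN}, the vector $(L_0,\dots,L_f)$ has the law of $(X_0,\dots,X_f)$ conditioned on $S=m$. Fix $A$, and write $X=X_A$ and $Y=S-X$. Let $p$ and $q$ be the mass functions of $S$ and $Y$. The density of the law of $(L_i)_{i\in A}$ with respect to that of $(X_i)_{i\in A}$ depends only on the sum $x$ of the coordinates, and equals
\[
h(x):=\frac{q(m-x)}{p(m)} .
\]
Consequently,
\begin{equation}\label{eq:tv}
\E h(X)=1,\qquad d_A=\tfrac12\E|h(X)-1|=\E(1-h(X))^+ .
\end{equation}
Since $\gamma_i(k)\Pr[X_i=k]=z\Pr[X_i=k-1]$, we have $\E\gamma_i(L_i)=zp(m-1)/p(m)$. Therefore
\begin{equation}\label{eq:delta}
\delta=\vt_S(m)-1=\E[h(X+1)-h(X)].
\end{equation}
By Lemma~\ref{lem:SY}, the variables $S$ and $X$ are regular, and so is $Y$ unless $A$ contains all nodes. Lemma~\ref{lem:reg}(a)--(c) gives
\begin{equation}\label{eq:basic}
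\sigma^2\ge m\ge1,\qquad p(m)\asymp1/\sigma,\qquad0\le\delta\lesssim1/\sigma .
\end{equation}

For growth networks, put $\varphi(k):=p(m-k)/p(m)$. The memoryless property of the geometric law gives
\begin{equation}\label{eq:tail}
\Pr[L_1\ge l_1,\dots,L_f\ge l_f]=\varphi(l_1+\dots+l_f)\prod_{i=1}^fr_i^{l_i}.
\end{equation}
Also, $\E L_0=z\varphi(1)$ and $\E[L_0(L_0-1)]=z^2\varphi(2)\le z^2\varphi(1)^2$, so $\Var L_0\le\E L_0$.

\section{Technical results}\label{sec:tech}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
Taking $F=1$ in~\eqref{eq:stein} gives $\E\vt(Z)=1$. By Jensen's inequality, $\vt(\mu)\ge1$. Hence $p$ has a mode $n^*\le n_0$.

(a) The function $\psi(n)=(n+1)/\vt(n+1)$ is nondecreasing, because $\vt$ is concave and $\vt(0)=0$. We have $\E\psi(Z)=\mu$ and $\E[Z\psi(Z)]=\E[Z(Z-1)]$. Nondecreasing functions of $Z$ are nonnegatively correlated, so $\E[Z(Z-1)]\ge\mu^2$. This is the inequality $s^2\ge\mu$. Next, $p(n+j)/p(n)$ is nonincreasing in $n$, which implies
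\begin{equation}\label{eq:nbu}
\Pr[Z\ge j+k]\le\Pr[Z\ge j]\Pr[Z\ge k].
\end{equation}
Summing over $j,k\ge1$ gives $\E[Z(Z-1)]\le2\mu^2$, that is, $s^2\le\mu+\mu^2$.

Let $J=\lceil e/p^*\rceil$. Unimodality gives $p(n^*\pm J)\le1/J\le p^*/e$. Log-concavity then gives $p(n^*+j)\le p^*e^{1-|j|/J}$ for all $j$. Hence $s+|\mu-n^*|\lesssim1/p^*$. Conversely, $(4s+1)p^*\ge3/4$ by Chebyshev's inequality. This proves $p^*\asymp(1+s)^{-1}$ and the exponential bound.

If $s\ge1$, then $\E(Z-\mu)^4\lesssim s^4$, and H\"older's inequality gives $\E|Z-\mu|\asymp s$. If $s<1$, then $\mu<1$, $n^*=n_0=0$ and $\mu\le s^2\le2\mu$. In that case, $\E|Z-\mu|=2\mu p(0)\asymp s^2$.

(b) Taking $F(n)=(n-\mu)^+$ in~\eqref{eq:stein} gives $(\vt(\mu)-1)\E(Z-\mu)^+\le1$. The first claim follows from~(a). Choose $c_0$ so that $\E(\mu-Z)^+\ge2c_0w$ for every regular $Z$, and put $t=\mu-c_0w>0$. If $n+1\ge t$, then $k\mapsto\vt(k)-\Delta(n)(k\wedge t)$ is nondecreasing on the nonnegative integers. Using~\eqref{eq:stein} with $F(k)=k$, we obtain
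\[
1=\Cov(\vt(Z),Z)\ge\Delta(n)\Cov(Z\wedge t,Z)=\Delta(n)\E[(t-Z)^+(\mu-Z)]\ge\Delta(n)\big(\E(t-Z)^+\big)^2 .
\]
Since $\E(t-Z)^+\ge c_0w$, the second claim follows.

(c) If $s\ge1/K$, then $w\asymp_K1+s$. By~(b), $\vt(n)\le1+C_K/(1+s)$ for $n\le\mu+K(1+s)$. Each $n$ in the stated range lies at most $C_K(1+s)$ steps to the right of $n^*$. Hence $p(n)\gtrsim_Kp^*$.

If $s<1$, then $\Pr[Z\ge1]\ge\mu^2/\E Z^2\ge\mu/3$. From $\E\vt(Z)=1$ we get $\vt(1)\le3/\mu$, and concavity gives $\vt(2)\le6/\mu$. It remains to use $p(0)=p^*\gtrsim1$ and $\mu\asymp w$.

(d) Note that $|\vt(n)-1|\,p(n)=|p(n-1)-p(n)|$. Suppose that $s\ge1$. The first bound follows from the exponential bound in~(a). For the second, divide the integers into consecutive blocks of length $\lceil s\rceil$, indexed by $k\in\mathbb Z$ and starting from $n_0$. By unimodality and~(a), the sum of $|p(n-1)-p(n)|$ over block $k$ is at most $Cs^{-1}e^{-c|k|}$. On that block, $Q(n)|n-n_0|^j\lesssim(s(1+|k|))^{2+j}$. Summing over $k$ gives the bound.

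Suppose that $s<1$. Only $n\ge2$ contribute. For these $n$, \eqref{eq:nbu} and~(a) give $p(n)\lesssim\mu^2e^{-cn}$ and $|p(n-1)-p(n)|\le p(n-1)\lesssim\mu e^{-cn}$. Both bounds follow.

(e) By unimodality, $\E(\vt(Z)-1)^+=\sum_n(p(n-1)-p(n))^+=p^*$. By monotonicity and concavity,
\[
(\vt(n)-1)^+\le\vt(n_1)-1+\Delta(n_1)(n-n_1)^+ .
\]
Take expectations and use $\E(Z-n_1)^+\le s$.
\end{proof}

\begin{lemma}\label{lem:taylor}
In the notation of Lemma~\ref{lem:reg}, if $s\ge1/2$, then for every integer $k$,
\[
\big|p(n_1-k)-p(n_1)-k\,(p(n_1-1)-p(n_1))\big|\lesssim k(k-1)/s^3 .
\]
\end{lemma}

\begin{proof}
Here $w\asymp s$. For $\mu-c_0w\le n\le\mu+1+c_0w$, Lemma~\ref{lem:reg}(b) gives $|\vt(n)-1|\lesssim1/s$ and $\Delta(n-1)\lesssim1/s^2$. Thus~\eqref{eq:second} is $O(s^{-3})$ on this range. Summing twice proves the claim for $|k|\le c_0w$. The claim is trivial for $k\in\{0,1\}$. For all remaining $k$, we have $k(k-1)\ge k^2/2$ and $|k|\gtrsim s$. The left side is then at most $C/s+C|k|/s^2\lesssim k^2/s^3$.
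\end{proof}

\begin{lemma}[Local limit]\label{lem:local}
Consider a sequence of regular variables $Z$, and scales $t\to\infty$ such that $s/t$ is bounded away from $0$ and $\infty$. Suppose that $(Z-\mu)/t$ converges weakly to a law with density $g$. Let the integers $n$ satisfy $(n-\mu)/t\to x$. If $g$ is continuous at $x$, then $tp(n)\to g(x)$. If $g$ is positive and twice continuously differentiable near $x$, then
\[
t(\vt(n)-1)\to-(\log g)'(x),\qquad t^2\Delta(n)\to-(\log g)''(x).
\]
\end{lemma}

\begin{proof}
Fix $\epsilon\in(0,1)$. The averages of $tp$ over the integers in $[n-\epsilon t,n)$ and in $(n,n+\epsilon t]$ converge to the averages of $g$ over $[x-\epsilon,x]$ and $[x,x+\epsilon]$. By unimodality, $tp(n)$ is at least the smaller of the two averages. Letting $\epsilon\to0$ gives $\liminf tp(n)\ge g(x)$.

Let $n'=\lceil\mu+(|x|+2)t\rceil$. Eventually $n'-n\ge t$. By Lemma~\ref{lem:reg}(a),(c), there is $\rho\in(0,1)$ such that $p(n')\ge\rho\,p(n)$ along the sequence. Log-concavity gives $p(n+k)\ge\rho^\epsilon p(n)$ for $0<k\le\epsilon t$. Averaging over $k$ and letting $\epsilon\to0$ gives $\limsup tp(n)\le g(x)$.

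If concave functions converge on an open interval to a differentiable function, then their one-sided derivatives converge locally uniformly. Apply this to $y\mapsto\log(tp(\mu+ty))$, with $\log p$ interpolated linearly. We obtain $t\log\vt(n)\to-(\log g)'(x)$, and the same holds at all points near $x$. A second application, to the concave functions $y\mapsto t(\vt(\mu+ty)-1)$, gives the last limit.
\end{proof}

\begin{lemma}\label{lem:clt}
Consider growth networks and sets $B$ with $\sigma_B\to\infty$. Let $a_{(j)}$ be the $j$th largest of the $a_i$ with $i\in B\setminus\{0\}$, or $0$ if there is none. If $a_{(j)}/\sigma_B\to\alpha_j$ for each $j$, then $(X_B-\mu_B)/\sigma_B\Rightarrow W(\alpha)$. The density $g$ of $W(\alpha)$ is positive and smooth near $0$. It is continuous on $\mathbb R$, except for a jump at $-1$ when $\alpha_1=1$.
\end{lemma}

\begin{proof}
Fix $k$. After centering and division by $\sigma_B$, the sum of the $k$ largest geometric terms converges to $\sum_{j\le k}\alpha_j(E_j-1)$. The remaining sum is compound Poisson with positive jumps. Its scaled variance tends to $1-\sum_{j\le k}\alpha_j^2$, and its third cumulant is at most $(1+2a_{(k+1)})\sigma_B^2$. Consider its centered and scaled log-characteristic function at $u$. This differs from that of the normal law with the same variance by at most $|u|^3(1+2a_{(k+1)})/(6\sigma_B)$. Passing to the limit along the sequence, and then letting $k\to\infty$, proves the convergence.

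If $\beta>0$, or if infinitely many $\alpha_j$ are positive, the characteristic function of $W(\alpha)$ decays faster than any power. Then $g$ is smooth, and $g(0)>0$ by Lemmas~\ref{lem:local} and~\ref{lem:reg}(c). Otherwise $W(\alpha)+\sum\alpha_j$ is a finite sum of independent exponentials. Its density is positive and smooth on $(0,\infty)$, and is continuous at $0$ unless there is only one summand.
\end{proof}

\section{Proofs}

We use the notation of Appendix~\ref{sec:rep}, and write $w=w_A$ and $U=X-\mu_A$.

\subsection{Proof of Theorem~\ref{thm:concave}}\label{sec:pconcave}
The bounds on $\delta$ are in~\eqref{eq:basic}.

{\em Step 1: expansion.} Suppose that $\sigma_A\le\sigma/2$. Then $Y$ is regular, and its standard deviation is at least $\sigma/2\ge1/2$. Put
\[
x_0=\lfloor\mu_A\rfloor,\qquad y_0=m-x_0=\lceil\E Y\rceil,\qquad\eta=\vt_Y(y_0)-1\ge0,\qquad\Delta_*=\Delta_Y(y_0),
\]
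and $Q(x)=(x-x_0)(x-x_0-1)$. By Lemma~\ref{lem:reg} and~\eqref{eq:basic},
\begin{equation}\label{eq:dich}
h\lesssim1,\qquad h(x_0)\asymp1,\qquad\Delta_*\lesssim\sigma^{-2},\qquad\eta+\sigma\Delta_*\ge c_1/\sigma,
\end{equation}
where $c_1>0$ is absolute. Let $D=h(x_0+1)-h(x_0)=h(x_0)\eta$. Lemma~\ref{lem:taylor} gives, for every integer $x$,
\begin{equation}\label{eq:R}
h(x)=h(x_0)+D(x-x_0)+R(x),\qquad|R(x)|\lesssim Q(x)/\sigma^2 .
\end{equation}
Using~\eqref{eq:tv}, \eqref{eq:delta} and~\eqref{eq:stein}, we obtain the identities
\begin{equation}\label{eq:ids}
h(X)-1=DU+R(X)-\E R(X),\qquad\delta=D+\E[(\vt_X(X)-1)R(X)].
\end{equation}
By Lemma~\ref{lem:reg}(a),(d), it follows that
\begin{equation}\label{eq:first}
|\delta-D|\lesssim w/\sigma^2,\qquad\big|2d_A-\delta\,\E|U|\big|\lesssim w^2/\sigma^2,\qquad\E|U|\asymp w .
\end{equation}
This proves the upper bound when $\sigma_A\le\sigma/2$. It also gives $w\delta\lesssim d_A+w^2/\sigma^2$. So the lower bound in this range will follow once we show that $d_A\gtrsim w^2/\sigma^2$.

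{\em Step 2: a four-point inequality.} Suppose that $\sigma_A\le\epsilon\sigma$, where $\epsilon$ is a small absolute constant. The constants in this step do not depend on $\epsilon$. By Lemma~\ref{lem:reg}(b), we have $y_0-4\sigma_A>0$, and
\[
\tfrac12\le1-C\sigma_A/\sigma^2\le\vt_Y(y)\le C\qquad\text{for }y_0-4\sigma_A\le y\le y_0+1 .
\]
Since $h(x+1)=h(x)\vt_Y(m-x)$ for $x\le m$, it follows that $h(x)\gtrsim1$ for $x_0\le x\le x_0+4\sigma_A+1$.

Let $b,b'\ge1$ and $x$ be integers such that
\begin{equation}\label{eq:window}
x\ge x_0-1,\qquad x+b+b'-2\le x_0+4\sigma_A .
\end{equation}
Then $m-x-b-b'+1\ge0$ and $m-x\le y_0+1$. By concavity of $\vt_Y$,
\[
\frac{h(x)h(x+b+b')}{h(x+b)h(x+b')}=\prod_{j=0}^{b-1}\frac{\vt_Y(m-x-j-b')}{\vt_Y(m-x-j)}\le e^{-cbb'\Delta_*}.
\]
Moreover $bb'\Delta_*\lesssim1$, and $h(x+b),h(x+b')\gtrsim1$. Hence
\begin{equation}\label{eq:four}
h(x+b)h(x+b')-h(x)h(x+b+b')\gtrsim bb'\Delta_* .
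\end{equation}
Recall that $h\lesssim1$. If four numbers make the left side of~\eqref{eq:four} vanish when substituted for the four values of $h$, then one of them differs from the corresponding value of $h$ by at least $cbb'\Delta_*$.

Take $b=b'=\lceil\sigma_A\rceil$ and $x_0\le x<x_0+b$, so that~\eqref{eq:window} holds. Let $\tilde h$ be any function of the form $\tilde h(x)=\lambda\rho^x$. Then $|h-\tilde h|\gtrsim b^2\Delta_*$ at one of the points $x$, $x+b$, $x+2b$. These $b$ triples are disjoint. By Lemma~\ref{lem:reg}(c), each of their points has probability at least $cw^2/b^3$ under the law of $X$. Therefore
\begin{equation}\label{eq:curv}
\E|h(X)-\tilde h(X)|\gtrsim w^2\Delta_* .
\end{equation}

{\em Step 3: the lower bound for $\sigma_A\le\epsilon\sigma$.} If $\Delta_*\ge c_1/(2\sigma^2)$, then~\eqref{eq:curv} with $\tilde h=1$ gives $d_A\gtrsim w^2/\sigma^2$. Otherwise, \eqref{eq:dich} gives $\eta\ge c_1/(2\sigma)$, and so $D\gtrsim1/\sigma$. By~\eqref{eq:ids},
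\[
d_A\ge cw/\sigma-Cw^2/\sigma^2\ge(c-C\epsilon)w/\sigma .
\]
Fix $\epsilon\le1/2$ small enough for Step~2 and for $C\epsilon\le c/2$. Then $d_A\gtrsim w/\sigma\ge w^2/\sigma^2$. This proves the theorem for $\sigma_A\le\epsilon\sigma$.

{\em Step 4: the case $\sigma_A>\epsilon\sigma$.} Now $\epsilon^2\sigma\le w\le\sigma$, so $w(w/\sigma^2+\delta)\asymp1$. We must show that $d_A\gtrsim1$. The exponential bound in Lemma~\ref{lem:reg}(a) gives $q(y)\lesssim1/|y-\E Y|$; this is trivially true if $Y=0$. Hence $h(x)\lesssim\sigma/|x-\mu_A|$, and there is an absolute $K\ge1$ such that $h(x)\le1/2$ for $x\ge\mu_A+K\sigma$. Apply Lemma~\ref{lem:reg}(c) with the constant $K/\epsilon+1$. It shows that $X$ lies in $[\mu_A+K\sigma,\mu_A+K\sigma+1+\sigma_A]$ with probability at least $c$. By~\eqref{eq:tv}, $d_A\ge c/2$. \qed

\subsection{Proof of Theorem~\ref{thm:opt}}\label{sec:popt}
By~\eqref{eq:dich} and~\eqref{eq:first}, $\eta\lesssim\delta+w/\sigma^2\lesssim\epsilon/\sigma$. For small $\epsilon$, \eqref{eq:dich} therefore gives $\Delta_*\gtrsim\sigma^{-2}$. Replacing $z$ by $z'$ multiplies the law of $(X_i)_{i\in A}$ by a density of the form $\lambda(z'/z)^x$. Thus~(i) follows from~\eqref{eq:curv}.

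For~(ii), project both laws onto the two block sums $(x_1,x_2)$. With respect to the law of $(X_{A_1},X_{A_2})$, the projections have densities $h(x_1+x_2)$ and $h_1(x_1)h_2(x_2)$, for some functions $h_1$ and $h_2$. Let $b_j=\lceil\sigma_{A_j}\rceil$ and $\lfloor\mu_{A_j}\rfloor\le x_j<\lfloor\mu_{A_j}\rfloor+b_j$. Then~\eqref{eq:window} holds with $x=x_1+x_2$, $b=b_1$ and $b'=b_2$. By~\eqref{eq:four}, the two densities differ by at least $cb_1b_2\Delta_*$ at some point of $\{x_1,x_1+b_1\}\times\{x_2,x_2+b_2\}$. These $b_1b_2$ quadruples are disjoint. By Lemma~\ref{lem:reg}(c), each of their points has probability at least $cw_{A_1}w_{A_2}/(b_1b_2)^2$. Summing proves~(ii). \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:pmain}
By Theorem~\ref{thm:concave}, it suffices to prove that $\delta\asymp\tau/\sigma^4$. Lemma~\ref{lem:taylor}, applied to $S$, gives
\[
\varphi(k)=1+\delta k+T(k),\qquad|T(k)|\lesssim k(k-1)/\sigma^2 .
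\]
By~\eqref{eq:tail}, conservation of monomers reads $m=z\varphi(1)+\sum_i\sum_{k\ge1}r_i^k\varphi(k)$. Subtract~\eqref{eq:z}, and use $\sum_kkr_i^k=a_i(1+a_i)$. The result is the identity
\begin{equation}\label{eq:conserve}
\delta\sigma^2=-\sum_{i=1}^f\sum_{k\ge2}r_i^kT(k).
\end{equation}
Since $\sum_kk(k-1)r_i^k=2a_i^2(1+a_i)$, we obtain $\delta\lesssim\tau/\sigma^4$.

For the lower bound, let $\epsilon$ be a small absolute constant. If $\delta\ge\epsilon^2/\sigma$, we are done, because $\tau\le\sigma^3$. Otherwise, Lemma~\ref{lem:reg}(e) gives $\Delta_S(m)\gtrsim\sigma^{-2}$. Let $k_1=\lfloor\epsilon\sigma\rfloor$. For $0\le k\le k_1$, Lemma~\ref{lem:reg}(b) gives $m-k\ge1$ and $|\vt_S(m-k)-1|\lesssim\epsilon/\sigma$. Hence $\varphi(k)\ge1/2$ on this range. By~\eqref{eq:second} and the monotonicity of $\Delta_S$,
\[
\varphi(k+2)-2\varphi(k+1)+\varphi(k)\le-c_2/\sigma^2,\qquad0\le k\le k_1,
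\]
where $c_2>0$ does not depend on $\epsilon$. Summing twice, $T(k)\le-c_2k(k-1)/(2\sigma^2)$ for $0\le k\le k_1+2$. Summing once, and taking $\epsilon<c_2$,
\[
\varphi(k_1+2)-\varphi(k_1+1)\le\delta-c_2(k_1+1)/\sigma^2\le(\epsilon^2-c_2\epsilon)/\sigma<0 .
\]
As $\varphi$ is unimodal and $\delta\ge0$, the function $T$ is nonincreasing from $k_1+2$ onward. With $\epsilon$ now fixed, we conclude that
\[
-T(k)\gtrsim\frac{k(k-1)}{\sigma^2}\wedge1\qquad\text{for all }k\ge2 .
\]
In~\eqref{eq:conserve}, keep only the terms with $2\le k\le2+a_i$. For these, $k(k-1)\le6\sigma^2$ and $r_i^k\ge r_i^2/e$. The sum of $k(k-1)$ over this range is at least $(1+a_i)^3/4$. Therefore
\[
\delta\sigma^2\gtrsim\sigma^{-2}\sum_ir_i^2(1+a_i)^3=\tau/\sigma^2,
\]
as required. \qed

\subsection{Proof of Theorem~\ref{thm:limit}}\label{sec:plimit}
(i) By Lemmas~\ref{lem:clt} and~\ref{lem:local}, $\varphi(k)\to g(-x)/g(0)$ whenever $k/\sigma\to x\in[0,\infty)$. Lemma~\ref{lem:reg}(a) gives $\varphi(k)\lesssim e^{-ck/\sigma}$, and so $g(-x)/g(0)\lesssim e^{-cx}$ as well. Since $g$ is continuous, $\sup_{k\ge0}|\varphi(k)-g(-k/\sigma)/g(0)|\to0$. The claim follows from~\eqref{eq:tail}. For the last assertion, note that $r_i^{\sigma x}\to e^{-x/\alpha_i}$.

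(ii) Here $\sigma_B^2=\sigma^2-a_1(1+a_1)\ll\sigma^2$ and $\tau\sim\sigma^3$. Theorem~\ref{thm:main} gives $d_B\asymp w_B/\sigma$ for large $m$. In both vectors, coordinate $1$ equals $m$ minus the sum of the others, so their distance is $d_B$. Finally, $m-X_B-a_1=\mu_B-X_B$, and Lemma~\ref{lem:clt} applies. \qed

\subsection{Proof of Theorem~\ref{thm:exact}}\label{sec:pexact}
(i) Both $(S-m)/\sigma$ and $(Y-\E Y)/\sigma$ converge to $N$. Choose $k_m$ with $1+\sigma_A+a_1\ll k_m\ll\sigma$. By Lemma~\ref{lem:local} and~\eqref{eq:second}, the second differences of $h$ equal $-(1+o(1))/\sigma^2$, uniformly for $|x-x_0|\le k_m$. Using~\eqref{eq:R} outside this range, we get
\begin{equation}\label{eq:R2}
\left|R(x)+\frac{Q(x)}{2\sigma^2}\right|\le\frac{Q(x)}{\sigma^2}\left(o(1)+\frac{C|x-x_0|}{k_m}\right)
\end{equation}
for all $x$, where $o(1)$ does not depend on $x$.

Put $t=\mu_A-x_0$. Then $Q(X)-\E Q(X)=U^2-\sigma_A^2+(2t-1)U$. Also, $\E[(\vt_X(X)-1)Q(X)]=2t$ by~\eqref{eq:stein}. Insert~\eqref{eq:R2} into~\eqref{eq:ids} and apply Lemma~\ref{lem:reg}(d). This gives $D=\delta+t/\sigma^2+o(w/\sigma^2)$, and then
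\begin{equation}\label{eq:L1}
\E\left|h(X)-1-\delta U+\frac{U^2-\sigma_A^2-U}{2\sigma^2}\right|=o(w^2/\sigma^2).
\end{equation}
The argument for~\eqref{eq:R2} applies equally to $S$, with $T(k)$, $k(k-1)$ and $k$ in place of $R(x)$, $Q(x)$ and $|x-x_0|$. Since $\sum_kk^2(k-1)r_i^k\le6a_i^2(1+a_i)^2$ and $1+a_1\ll k_m$, identity~\eqref{eq:conserve} gives $\delta\sim\tau/\sigma^4$. Substitute this into~\eqref{eq:L1}. The total error is $o(w^2/\sigma^2+w\tau/\sigma^4)$, which is $o(d_A)$ by Theorem~\ref{thm:main}. This proves~(i).

(ii) Lemma~\ref{lem:local} gives $\sigma\delta\to-g'(0)/g(0)$. The limit is positive, because $\sigma\delta\gtrsim a_1^3/\sigma^3$ by Theorem~\ref{thm:main}. Hence $w^2/\sigma^2\ll w\delta$, and the claim follows from~\eqref{eq:first}.

(iii) Apply Lemma~\ref{lem:clt} along a further subsequence. The variable $V$ has a density. Either $\Var Y\ll\sigma^2$ and $V'=0$, or $V'$ has a density with at most one discontinuity. Let $(x-\mu_A)/\sigma\to u$. In the second case, Lemma~\ref{lem:local} gives $h(x)\to\tilde g(-u)/g(0)$ for all but at most one $u$. In the first case, Lemma~\ref{lem:reg}(a) gives $h(x)\to0$ for $u\ne0$; this is trivial if $Y=0$. By the extended continuous mapping theorem, $h(X)\Rightarrow\tilde g(-V)/g(0)$. Since $(1-h)^+$ is bounded, \eqref{eq:tv} completes the proof. \qed

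\end{document}
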